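\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of the Rockafellar-type theorem]{A short proof of the Rockafellar-type theorem for non-traditional costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of a theorem of Artstein-Avidan, Sadovsky and Wyczesany on costs that may take the value $+\infty$: a $c$-path-bounded set has a potential if it is countable or has no infinite black hole. The potential is given by a formula. For a countable set it is the infimum of Rockafellar's functions over all base points, each raised by a constant read off from the path bounds. For an uncountable set it is a single Rockafellar function with a suitable base point. The proof needs no separation theorem, no Zorn's lemma and no step-by-step extension.
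\end{abstract}

\maketitle

\section{Introduction}

Optimal transport asks for the cheapest way to move one probability measure onto another, when a unit of mass travels from $x$ to $y$ at cost $c(x,y)$; see \cite{villani}. For the quadratic cost, Brenier \cite{brenier} showed that the optimal map is the gradient of a convex function. Its geometric counterpart is Rockafellar's theorem \cite{rockafellar}, which places every cyclically monotone set inside the subgradient of a convex function. Rochet \cite{rochet} and R\"uschendorf \cite{ruschendorf} extended this to all real-valued costs: every $c$-cyclically monotone set has a $c$-potential (the terminology for potentials is recalled in Section \ref{sec:cclass}).

For \emph{non-traditional} costs, which may equal $+\infty$, this is false. Artstein-Avidan, Sadovsky and Wyczesany \cite{ASW} replaced $c$-cyclic monotonicity by the following stronger condition, which is still necessary for a potential to exist. Throughout, $X$ and $Y$ are arbitrary sets and $c:X\times Y\to(-\infty,\infty]$ is an arbitrary function.

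\begin{definition}\label{def:pb}
A set $G\subset X\times Y$ is {\bf $c$-path-bounded} if $c$ is finite on $G$ and there is a function $M:G\times G\to\R$ such that
\begin{equation}\label{eq:pb}
\sum_{i=1}^{m-1}\big(c(x_i,y_i)-c(x_{i+1},y_i)\big)\le M\big((x_1,y_1),(x_m,y_m)\big)
\end{equation}
for all $m\ge2$ and all $(x_1,y_1),\dots,(x_m,y_m)\in G$.
\end{definition}

For uncountable sets the condition is not sufficient, and a further hypothesis was added in \cite{ASWcorr}.

\begin{definition}\label{def:bh}
A subset $H\subset G$ is a {\bf black hole} if $c(z,y)=\infty$ whenever $(x,y)\in H$ and $(z,w)\in G\setminus H$. We say that $G$ has {\bf no infinite black hole} if every black hole $H\neq G$ is finite.
\end{definition}

The set $G$ itself has to be exempted here, since it is always a black hole. Our purpose is to give a simple proof of the main theorem of \cite{ASW,ASWcorr}.

\begin{thm}[Artstein-Avidan, Sadovsky and Wyczesany]\label{thm:main}
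Let $G\subset X\times Y$ be $c$-path-bounded. If $G$ is countable, or is uncountable and has no infinite black hole, then $G\subset\partial^c\varphi$ for some $c$-class function $\varphi:X\to[-\infty,\infty]$.
\end{thm}

The classical construction attaches a function $\varphi_p$ to each base point $p\in G$, and this function can fail to be a potential only by taking infinite values. We show that the construction is easily repaired. If $G=\{p_1,p_2,\dots\}$ and $M\ge0$, then
\[
\varphi=\inf_n\Big(\varphi_{p_n}+\max_{i,j\le n}M(p_i,p_j)\Big)
\]
is a potential. If $G$ is uncountable, the hypothesis on black holes forces one of the functions $\varphi_p$ to be a potential already.

In \cite{ASW}, Theorem \ref{thm:main} is deduced from the following result on linear inequalities. Here the deduction goes the other way.

\begin{thm}[Artstein-Avidan, Sadovsky and Wyczesany]\label{thm:lin}
Let $I$ be a set and let $\alpha_{i,j}\in[-\infty,\infty)$ for $i,j\in I$, with $\alpha_{i,i}=0$. Suppose that
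\begin{enumerate}
\item[(a)] for each $i,j\in I$, the sums $\sum_{k=1}^{m-1}\alpha_{i_k,i_{k+1}}$ with $m\geq 2$, $i_1=i$ and $i_m=j$ are bounded above;
\item[(b)] $I$ is countable, or for every infinite $J\subsetneq I$ there are $j\in J$ and $i\in I\setminus J$ with $\alpha_{j,i}>-\infty$.
\end{enumerate}
Then there are real numbers $(u_i)_{i\in I}$ with $\alpha_{i,j}\le u_i-u_j$ for all $i,j\in I$.
\end{thm}

\textbf{Structure of the paper}: Section \ref{sec:bk} recalls the definitions and Rockafellar's functions, and compares our argument with earlier ones. Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:lin}. Section \ref{sec:sc}, which is not needed for these proofs, applies the same formula to other sets. No result from the literature is used in the proofs.

\section{Costs and potentials}\label{sec:bk}

\subsection{The $c$-class and the $c$-subgradient}\label{sec:cclass}

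The $c$-transforms of $\varphi:X\to[-\infty,\infty]$ and $\psi:Y\to[-\infty,\infty]$ are
\[
\varphi^c(y)=\inf_{x:\,c(x,y)<\infty}\big(c(x,y)-\varphi(x)\big),\qquad
\psi^c(x)=\inf_{y:\,c(x,y)<\infty}\big(c(x,y)-\psi(y)\big),
\]
where $\inf\emptyset=+\infty$. The \emph{$c$-class} consists of the functions $\psi^c$. It contains every infimum of \emph{basic functions} $c(\cdot,y_j)+\beta_j$ with $y_j\in Y$ and $\beta_j\in\R$, since such an infimum equals $\psi^c$ for $\psi(y)=-\inf\{\beta_j:y_j=y\}$.

The \emph{$c$-subgradient} of $\varphi$ is the set $\partial^c\varphi$ of pairs $(x,y)$ with $\varphi(x)+\varphi^c(y)=c(x,y)<\infty$. This equality says that the infimum defining $\varphi^c(y)$ is finite and is attained at $x$. So $(x,y)\in\partial^c\varphi$ if and only if $\varphi(x)$ and $c(x,y)$ are finite and
\begin{equation}\label{eq:sub}
\varphi(z)\le\varphi(x)+c(z,y)-c(x,y)\qquad\text{for all $z\in X$ with $c(z,y)<\infty$.}
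\end{equation}
A \emph{$c$-potential} for $G$ is a $c$-class function $\varphi$ with $G\subset\partial^c\varphi$. We write $P_XG$ for the projection of $G$ to $X$.

\subsection{Rockafellar's functions}

Let $G$ be $c$-path-bounded, with bound $M$. A \emph{chain} from $p\in G$ to $z\in X$ is a sequence $(x_1,y_1),\dots,(x_m,y_m)\in G$ with $m\ge1$ and $(x_1,y_1)=p$, followed by the point $x_{m+1}=z$. Following \cite{rockafellar,rochet,ruschendorf}, put
\begin{equation}\label{eq:rock}
\varphi_p(z)=\inf\ \sum_{i=1}^{m}\big(c(x_{i+1},y_i)-c(x_i,y_i)\big),
\end{equation}
where the infimum is over all chains from $p$ to $z$. Each summand lies in $(-\infty,\infty]$, because $c$ is finite on $G$. For $p=(x,y)$ and $q=(z,w)$ in $G$ we have
\begin{equation}\label{eq:bounds}
\varphi_p(x)\le0\qquad\text{and}\qquad\varphi_p(z)\ge-M(p,q).
\end{equation}
The first inequality comes from the chain with $m=1$. The second is \eqref{eq:pb}, applied to $(x_1,y_1),\dots,(x_m,y_m),q$.

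\subsection{Known results}

The proof in \cite{ASW,ASWcorr} first translates the problem into Theorem \ref{thm:lin} and replaces the coefficients by suprema over paths. Countable systems are then solved using Ky Fan's separation theorem and a decomposition of weighted acyclic graphs into paths. Uncountable systems are solved by Zorn's lemma, starting from a countable subsystem. Finally, the solution is extended to a $c$-class function.

The closest later work is that of Bartz, Bauschke and Gao \cite{BBG}. They give a simpler, direct proof of the countable case \cite[Section 2.4]{BBG}, which stays with the system of inequalities and is modelled on the Zorn's lemma argument of \cite{ASW}. They also show that a $c$-path-bounded set has a potential if all its points can be reached from a finite subset by paths of finite cost. Once we have found the base point in Section \ref{sec:unc}, what remains there is the one-point case of that result.

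Zorzenon and Raisch \cite{ZR} prove the countable case of Theorem \ref{thm:lin} in the language of max-plus algebra. They consider the analogue of an infimum of shifted functions $\varphi_p$, observe that with arbitrary shifts it need not be finite, and proceed by successively adding arcs to the underlying graph. For real-valued costs, envelopes of shifted Rockafellar functions were used by Bartz and Reich \cite{BR} to describe extremal potentials with prescribed values.

Thus the form of our potential is known, and Lemma \ref{lem:rock} below is the classical argument (compare the survey \cite{survey}). What we add is the choice of shifts in Section \ref{sec:count}, by a standard diagonal bound, and the choice of base point in Section \ref{sec:unc}. These two choices replace all the separation, extension and iteration arguments above.

\subsection{An example in which shifts are needed}

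Let $X=Y=\{1,2,\dots\}$ and let $G$ be the diagonal. Put $c(n,n)=0$ for all $n$, $c(1,n)=-n$ for $n\ge2$, and $c=\infty$ elsewhere. Then $G$ is $c$-path-bounded. For $n\geq 2$, the function $\varphi_{(n,n)}$ equals $0$ at $n$, equals $-n$ at $1$, and is $+\infty$ elsewhere. So finitely many base points do not suffice, while the infimum over all of them equals $-\infty$ at $1$. The infimum becomes finite once each $\varphi_{(n,n)}$ is raised by $n$.

\section{A Rockafellar-type formula for non-traditional costs}\label{sec:proof}

In Sections \ref{sec:inf}--\ref{sec:unc} we prove Theorem \ref{thm:main}. The set $G$ is $c$-path-bounded, and after enlarging $M$ we may assume that $M\ge0$.

\subsection{Infima of Rockafellar's functions}\label{sec:inf}

\begin{lem}\label{lem:rock}
Let $S\subset G$ and $t:S\to\R$, and put $\varphi=\inf_{p\in S}\big(\varphi_p+t(p)\big)$. Then $\varphi$ is in the $c$-class and satisfies \eqref{eq:sub} for every $(x,y)\in G$. Hence, if $\varphi$ is finite on $P_XG$, it is a $c$-potential for $G$.
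\end{lem}

\begin{proof}
As a function of $z=x_{m+1}$, each sum in \eqref{eq:rock} is a basic function or is identically $+\infty$. So $\varphi$ is an infimum of basic functions, and lies in the $c$-class.

Let $(x,y)\in G$ and $c(z,y)<\infty$. Appending $(x,y)$ to a chain from $p$ to $x$ gives a chain from $p$ to $z$, and adds the real number $c(z,y)-c(x,y)$ to its sum. Taking the infimum over all such chains and all $p\in S$ gives \eqref{eq:sub}.
\end{proof}

\subsection{The countable case}\label{sec:count}

List the points of $G$ as a finite or infinite sequence $p_n=(x_n,y_n)$, and put
\begin{equation}\label{eq:formula}
t_n=\max_{i,j\le n}M(p_i,p_j),\qquad\varphi=\inf_n\,(\varphi_{p_n}+t_n).
\end{equation}
For all $n$ and $k$ we have $M(p_n,p_k)\le t_{\max(n,k)}\le t_n+t_k$. Therefore \eqref{eq:bounds} gives
\[
-t_k\le\inf_n\big(t_n-M(p_n,p_k)\big)\le\varphi(x_k)\le\varphi_{p_k}(x_k)+t_k\le t_k.
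\]
So $\varphi$ is finite on $P_XG$, and by Lemma \ref{lem:rock} it is a $c$-potential for $G$. \qed

\subsection{The uncountable case}\label{sec:unc}

For $p\in G$ put $H_p=\{(x,y)\in G:\varphi_p(x)<\infty\}$. This set contains $p$, by \eqref{eq:bounds}. It is a black hole: if $(x,y)\in H_p$, $(z,w)\in G$ and $c(z,y)<\infty$, then Lemma \ref{lem:rock} with $S=\{p\}$ and $t=0$ gives $\varphi_p(z)<\infty$, so $(z,w)\in H_p$.

Take distinct points $p_1,p_2,\ldots\in G$. The union of the sets $H_{p_n}$ is a black hole and is infinite, so it equals $G$. As $G$ is uncountable, one of these sets, say $H_p$, is infinite, and then $H_p=G$. Thus $\varphi_p<\infty$ on $P_XG$. Also $\varphi_p>-\infty$ on $P_XG$, by \eqref{eq:bounds}. By Lemma \ref{lem:rock}, $\varphi_p$ is a $c$-potential for $G$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Families of linear inequalities}

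\begin{proof}[Proof of Theorem \ref{thm:lin}]
Take $X=Y=I$, $c(j,i)=-\alpha_{i,j}$ and $G=\{(i,i):i\in I\}$. The sums in \eqref{eq:pb} are the sums in (a), so $G$ is $c$-path-bounded. Condition (b) says that $G$ is countable or has no infinite black hole. Theorem \ref{thm:main} gives a $c$-potential $\varphi$, and the numbers $u_i=\varphi(i)$ are real. If $\alpha_{i,j}>-\infty$, then \eqref{eq:sub} with $(x,y)=(i,i)$ and $z=j$ reads $u_j\le u_i-\alpha_{i,j}$. The remaining inequalities hold trivially.
\end{proof}

\section{Special cases}\label{sec:sc}

In Section \ref{sec:count}, countability served only to bound $M(p,q)$ by a sum $t(p)+t(q)$. Such a bound characterizes the sets with a potential, whatever their cardinality.

\begin{prop}\label{prop:char}
A set $G$ on which $c$ is finite has a $c$-potential if and only if \eqref{eq:pb} holds with $M(p,q)=t(p)+t(q)$ for some $t:G\to\R$.
\end{prop}

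\begin{proof}
Given $t$, let $\varphi=\inf_{p\in G}(\varphi_p+t(p))$. By \eqref{eq:bounds}, $|\varphi(z)|\le t(q)$ for every $q=(z,w)\in G$, and Lemma \ref{lem:rock} applies. Conversely, let $\varphi$ be a $c$-potential. By \eqref{eq:sub}, the $i$-th summand in \eqref{eq:pb} is at most $\varphi(x_i)-\varphi(x_{i+1})$. So the sum is at most $\varphi(x_1)-\varphi(x_m)$, and we may take $t(x,y)=|\varphi(x)|$.
\end{proof}

Next, draw an arrow from $(x,y)\in G$ to $(z,w)\in G$ when $c(z,y)<\infty$. As in \cite{BGMS,ASW}, call two points equivalent if each can be reached from the other along arrows.

\begin{prop}\label{prop:classes}
A $c$-path-bounded set with countably many equivalence classes has a $c$-potential.
\end{prop}

\begin{proof}
Choose one point $p_n=(x_n,y_n)$ in each class, and define $\varphi$ by \eqref{eq:formula}, with $M\ge0$ and with chains taken in the whole set. As in Section \ref{sec:count}, every $\varphi(x_n)$ is finite. Let $(x,y)$ be equivalent to $p_n$. Applying \eqref{eq:sub} along a path of arrows from $p_n$ to $(x,y)$ gives $\varphi(x)<\infty$. Applying it along a path back to $p_n$ gives $\varphi(x)>-\infty$. Lemma \ref{lem:rock} finishes the proof.
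\end{proof}

\begin{cor}\label{cor:open}
Let $X$ and $Y$ be separable metric spaces, and suppose that $D=\{c<\infty\}$ is open. Then every $c$-path-bounded set $G$ has a $c$-potential. If each $c(\cdot,y)$ is upper semicontinuous, then so is the potential.
\end{cor}

\begin{proof}
The set $D$ contains $G$ and is a countable union of open boxes $U\times V$. Two points of $G$ in the same box are joined by arrows in both directions, so Proposition \ref{prop:classes} applies. The potential is an infimum of basic functions, which gives the last assertion.
\end{proof}

For costs that are continuous on $D$, Corollary \ref{cor:open} is due to Bartz, Bauschke and Gao \cite{BBG}.

\end{document}
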